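\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\mi}{\mathrm i}
\newcommand{\me}{\mathrm e}
\newcommand{\md}{\mathrm d}
\newcommand{\hX}{\widehat X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dom}{Dom}
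\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{Semiclassical Spectral Analysis for\\ Non-Gaussian Quantum Markov Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(\cT_t)_{t\ge0}$ be a quantum Markov semigroup on finitely many bosonic modes with polynomial Hamiltonian and jump operators, and let $\hbar$ be the inverse of the typical photon number. Suppose that every mode is subject to linear noise, and that the limiting classical flow is dissipative and strongly transversal. The flow may have equilibria, limit cycles, and hyperbolic strange attractors. With no hypothesis of detailed balance or weak nonlinearity, we prove that the eigenvalues of the generator converge as $\hbar\to0$, with multiplicities, to the Pollicott--Ruelle resonances of the flow. For Morse--Smale flows the limit is explicit. Each stable equilibrium contributes the spectrum of the Gaussian semigroup obtained by linearization, and unstable equilibria and periodic orbits contribute further lattices. The number of eigenvalues tending to zero equals the number of attractors, and these eigenvalues are $O(\me^{-c/\hbar})$. In the absence of periodic orbits we also compute the limit of the next decay rate. In particular, the spectral gap of the driven Kerr resonator tends to its Gaussian value in the monostable phase and closes exponentially in the bistable phase.
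\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\mathsf h=\Gamma(\C^n)$ be the Fock space of $n$ bosonic modes, with $[a_j,a_k^\dagger]=\hbar\delta_{jk}$. We consider quantum Markov semigroups (QMSs) whose action on density matrices is generated by
\begin{equation}\label{eq-generator}
\cL_*(\rho)=\frac1\hbar\Big(-\mi[H,\rho]+\sum_{k}\big(L_k\rho L_k^*-\tfrac12L_k^*L_k\rho-\tfrac12\rho L_k^*L_k\big)\Big),
\end{equation}
where $H$ and the finitely many $L_k$ are polynomials in the creation and annihilation operators. In quantum optics $1/\hbar$ is the typical photon number, and $\hbar\to0$ is the limit in which dissipative phase transitions occur. At $\hbar=0$ the dynamics reduces to the flow $\varphi_t$ of a polynomial vector field $X$ on $\R^{2n}$.

The semigroup is \emph{Gaussian} when $H$ is quadratic and the $L_k$ are linear. For one mode with a faithful invariant state, Fagnola and Li \cite{FL25} proved that the generators induced on the Hilbert--Schmidt space have compact resolvent and spectrum
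\begin{equation}\label{eq-gaussian}
\{k_1\lambda_1+k_2\lambda_2:k_1,k_2\in\N\},\qquad \N=\{0,1,2,\dots\},
\end{equation}
where $\lambda_1,\lambda_2$ are the eigenvalues of the stable drift matrix. This matches the classical Ornstein--Uhlenbeck formula \cite{MPP02}; see \cite{Li26} for a treatment by second quantization. The choice of space matters, since on the whole trace class the spectrum fills the left half-plane \cite{FL26}.

In applications, Gaussian generators usually arise by linearizing a nonlinear model at a stable equilibrium of $X$. The use of \eqref{eq-gaussian} then rests on the belief that it describes the spectrum of the nonlinear generator for small $\hbar$. It cannot be the complete description. Numerical and formal studies show that the spectral gap closes when $X$ is bistable \cite{CFC17,MBBC18}, and that eigenvalues approach the imaginary axis when $X$ has a limit cycle \cite{DZH25}. For chaotic dissipative maps, the leading quantum eigenvalues are observed to approach classical ones \cite{Br99}. This paper identifies the limit of the spectrum in all three regimes.

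The classical model for such a result is stochastic stability. For an Anosov vector field, Dyatlov and Zworski \cite{DZ15} showed that the eigenvalues of $X+\varepsilon\Delta$ converge to the Pollicott--Ruelle resonances of $X$; see \cite{BKL02} for maps and \cite{DR21} for Witten Laplacians. The microlocal construction of these resonances is due to Faure, Roy, and Sj\"ostrand \cite{FRS08,FS11}. It was extended to Morse--Smale flows by Dang and Rivi\`ere \cite{DR20} and to Axiom A flows by Meddane \cite{Me21}.

On the quantum side, Nonnenmacher \cite{No03} proved spectral convergence for quantized torus maps with a fixed amount of added noise. In \eqref{eq-generator} the noise vanishes together with $\hbar$. For Lindblad equations, Hern\'andez, Ranard, and Riedel \cite{HRR25} and Galkowski and Zworski \cite{GZ25} compared the quantum and Fokker--Planck evolutions beyond the Ehrenfest time. Those comparisons do not locate eigenvalues. We know of no earlier theorem that identifies the limiting spectrum for a general class of nonlinear generators \eqref{eq-generator}.

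\paragraph{Main results and proof strategy.}
We make three assumptions, stated in Section~\ref{sec-framework}. The field $X$ is dissipative at infinity, every mode is coupled to linear noise, and the flow is strongly transversal on its global attractor. The last condition holds for Axiom A flows with transverse stable and unstable manifolds.

Proposition~\ref{prop-realization} realizes $\cL_*$ on operators whose matrix elements decay exponentially in the number basis. Its spectrum $\Sigma_\hbar$ there is discrete and governs the long-time behavior. On the classical side, the Laplace transform
\begin{equation}\label{eq-laplace}
R_0(z)g:=\int_0^\infty\me^{-zt}\varphi_{t*}g\,\md t,\qquad g\in C_c^\infty(\R^{2n}),\quad\Re z>0,
\end{equation}
of the transported density extends meromorphically to $\C$, with values in distributions. Its poles form the set $\Res X$ of \emph{Pollicott--Ruelle resonances}, and the multiplicity of a resonance is the rank of the residue. Our main result, Theorem~\ref{thm-main}, is
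\begin{equation}\label{eq-main}
\Sigma_\hbar\longrightarrow\Res X\qquad(\hbar\to0),
\end{equation}
locally uniformly in $\C$ and with multiplicities.

For a Morse--Smale flow, Theorem~\ref{thm-lattices} shows that the limit is the union, over all equilibria and periodic orbits $\Lambda$, of the sets
\begin{equation}\label{eq-lattice}
\Sigma(\Lambda):=\Big\{\mi\omega k_0+\sum_{\Re\lambda_j<0}k_j\lambda_j-\sum_{\Re\lambda_j>0}(k_j\lambda_j+\Re\lambda_j):\ k_0\in\Z,\ k_j\in\N\ (j\ge1)\Big\}.
\end{equation}
At an equilibrium, the $\lambda_j$ are the $2n$ eigenvalues of $\md X$ and the index $k_0$ is absent. At an orbit of least period $2\pi/\omega$, they are the $2n-1$ transverse Floquet exponents. Each point is counted once for every choice of indices that produces it. A stable equilibrium therefore contributes exactly the Gaussian spectrum \eqref{eq-gaussian}, in its $n$-mode form.

If the Morse--Smale flow has $J$ attractors, Theorem~\ref{thm-gap} shows that exactly $J$ eigenvalues tend to zero and that they are $O(\me^{-c/\hbar})$. When there are no periodic orbits, it also gives the limit of the next decay rate.

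The difficulty is that $\cL_*$ acts on Wigner functions as a differential operator of high order with unbounded coefficients. We use its Lindblad form to prove two a priori bounds. Eigenoperators are concentrated in a fixed ball of phase space, and their Wigner functions do not oscillate on scales much finer than $\hbar^{1/2}$. On such functions the quantum corrections are dominated by the diffusion. From there we follow the strategy of \cite{DZ15} and prove an estimate, uniform in $\hbar$, in an anisotropic Sobolev space. The exponential bound comes from a finite-time exit estimate, which analytic interpolation carries to a neighborhood of $z=0$.

The number of modes is fixed throughout. We do not treat bifurcation points or degenerate noise, and we do not identify the optimal constant $c$.

Section~\ref{sec-framework} describes the setting, and Section~\ref{sec-localization} proves the a priori bounds. Section~\ref{sec-anisotropic} contains the anisotropic estimate, Section~\ref{sec-convergence} proves \eqref{eq-main}, and Section~\ref{sec-gap} derives the explicit consequences. The appendices contain the domain arguments, the escape function, and the computation of \eqref{eq-lattice}.

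\section{The Polynomial Bosonic Framework}\label{sec-framework}

We identify $\mathsf h$ with $L^2(\R^n)$ and write $p_j=-\mi\hbar\,\partial/\partial q_j$, $a_j=(q_j+\mi p_j)/\sqrt2$, and $N=\sum_ja_j^\dagger a_j$. Points of phase space are $x=(q,p)$, and $\{f,g\}=\nabla_qf\cdot\nabla_pg-\nabla_pf\cdot\nabla_qg$. The symmetric operator $H$ and the $L_k$ are Weyl quantizations of polynomials in $(x,\hbar)$, whose values at $\hbar=0$ are denoted by $h$ and $\ell_k$. The classical vector field is
\begin{equation}\label{eq-X}
Xf=\{f,h\}+\sum_k\Im\big(\overline{\ell_k}\,\{\ell_k,f\}\big).
\end{equation}
Constants $c,C>0$ never depend on $\hbar$.

\begin{assumption}\label{hyp-diss}
There is an integer $d\ge1$ such that $\deg L_k\le d$ for every $k$, and $H=H'+H''$ with symmetric polynomials satisfying $[H',N]=0$ and $\deg H''\le2d$. Moreover, $x\cdot X(x)\le C-c|x|^{2d}$.
\end{assumption}

\begin{assumption}\label{hyp-noise}
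Those $L_k$ that are $\hbar$-independent linear forms in $(q,p)$ span, together with their adjoints, all the $q_j$ and $p_j$.
\end{assumption}

Single-photon loss on each mode is enough for Assumption~\ref{hyp-noise}. By Assumption~\ref{hyp-diss}, $\varphi_t$ is defined for all $t\ge0$ and has a largest compact invariant set $\cA$, which is stable and attracts bounded sets uniformly. For $x\in\cA$, let $E^s(x)$ and $E^u(x)$ be the spaces of vectors $v$ such that $\md\varphi_t(x)v\to0$ as $t\to+\infty$ and $t\to-\infty$, respectively.

\begin{assumption}\label{hyp-trans}
For every $x\in\cA$ we have $E^s(x)+E^u(x)+\R X(x)=\R^{2n}$.
\end{assumption}

We say that Assumption~\ref{hyp-trans} holds in the \emph{strong form} if the summand $\R X(x)$ can be omitted. The three assumptions are in force from now on.

A Schwartz operator $\rho$ is identified with its Wigner function $u\in\mathcal S(\R^{2n})$, normalized by $\Tr(\rho f^w)=\int uf$. The $L^2$ norm $\|u\|$ is $(2\pi\hbar)^{-n/2}$ times the Hilbert--Schmidt norm of $\rho$. Left and right multiplication by $x_j$ become $x_j\pm\frac{\mi\hbar}2\{x_j,\cdot\}$. Hence $\hbar\cL_*$ is a polynomial in $x$, $\hbar\partial$, and $\hbar$. Expanding it, we find that $\cL_*$ acts as the finite sum
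\begin{equation}\label{eq-expansion}
P_\hbar=P_0+\sum_{k\ge1}\hbar^kP_k,\qquad P_0u=-\dv(Xu),
\end{equation}
where $P_k$ is a differential operator of order at most $k+1$ with polynomial coefficients. The principal symbol of $P_1$ at the frequency $\xi$ is $-\frac12\sum_k|\{\ell_k,\xi\cdot x\}|^2$. By Assumption~\ref{hyp-noise} it is at most $-c|\xi|^2$.

The map $\rho\mapsto N\rho+\rho N$ becomes the harmonic oscillator
\[
\cN=|x|^2-\tfrac14\hbar^2\Delta-n\hbar .
\]
For $\theta>0$, let $\cW_\theta\subset\mathcal S(\R^{2n})$ be the Hilbert space with norm $\|u\|_\theta:=\|\me^{\theta\cN/\hbar}u\|$. It contains all Fock states and coherent states. The next proposition is proved in Appendix~\ref{app-domain}.

\begin{proposition}\label{prop-realization}
There are $\theta>0$ and $c_1,C_1>0$ such that the following statements hold for all small $\hbar$.
\begin{enumerate}
\item With domain $\dom P_\hbar:=\{u\in\cW_\theta:P_\hbar u\in\cW_\theta\}$, the operator $P_\hbar$ has compact resolvent and generates a strongly continuous semigroup on $\cW_\theta$ with essential growth bound $-\infty$. This semigroup is the restriction of the predual $(\cT_{*t})_{t\ge0}$ of a QMS.
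\item For $u\in\dom P_\hbar$, in the sense of quadratic forms,
\begin{equation}\label{eq-weighted}
\Re\langle u,P_\hbar u\rangle_\theta\le\hbar^{-1}\langle u,(C_1-c_1\cN)u\rangle_\theta .
\end{equation}
\item There is a polynomial $b_0$ such that, for $u\in\mathcal S(\R^{2n})$,
\begin{equation}\label{eq-unweighted}
\Re\langle u,P_\hbar u\rangle\le-c\hbar\|\nabla u\|^2+\|u\|\,\|b_0(x,\hbar\partial,\hbar)u\| .
\end{equation}
\end{enumerate}
\end{proposition}

We fix $\theta$ and let $\Sigma_\hbar$ be the spectrum of $P_\hbar$, counted with algebraic multiplicity. It lies in $\{\Re z\le0\}$ and contains $0$, because $\cT_{*t}$ is a trace-preserving contraction. For every $A$, the finitely many eigenvalues with $\Re z\ge-A$ describe the evolution in $\cW_\theta$ up to an error $O(\me^{-At})$ \cite[Corollary IV.2.11, Theorem V.3.1]{EN00}.

For $g\in C_c^\infty(\R^{2n})$, put $g_\hbar:=\me^{\hbar\Delta/4}g$. This is the Wigner function of the mixture of coherent states $\int g(x)|x\rangle\langle x|\,\md x$.

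\section{Localization in Phase Space and in Frequency}\label{sec-localization}

In this section and the next two, functions and spectral parameters are families indexed by a sequence $\hbar\to0$. For functions, $O(\hbar^\infty)$ refers to every Schwartz seminorm.

Fix an open ball $B_0\supset\cA$ centered at the origin. Choose $R$ with $C_1-c_1R\le-1$, and set
\[
\|u\|_*:=\|\me^{\theta(\cN-R)/\hbar}u\| .
\]
A coherent state satisfies $\|\me^{\theta N/\hbar}|x\rangle\|^2=\exp\{(\me^{2\theta}-1)|x|^2/2\hbar\}$. After increasing $R$, we therefore have $\|g_\hbar\|_*=O(\hbar^{-n/2})$ for every $g\in C_c^\infty(B_0)$. Finally, choose $\chi\in C_c^\infty(\R^{2n})$ equal to $1$ on $\{|x|^2\le R+3\}$, and an open centered ball $B\supset B_0\cup\supp\chi$ such that $x\cdot X<0$ outside $B$.

A family $u$ is called \emph{localized} if, for some $K$ and every multi-index $\alpha$,
\begin{equation}\label{eq-localized}
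\|u\|_*=O(\hbar^{-K}),\qquad\|\partial^\alpha u\|=O(\hbar^{-K-|\alpha|/2}).
\end{equation}

\begin{lemma}\label{lem-ball}
Suppose that $\|u\|_*=O(\hbar^{-K})$. Then $(1-\chi)u=O(\hbar^\infty)$, and for every polynomial $b$ and every $\alpha$,
\begin{equation}\label{eq-poly-bound}
\|b(x,\hbar\partial,\hbar)\partial^\alpha u\|\le C\|\partial^\alpha u\|+O(\hbar^\infty).
\end{equation}
\end{lemma}

\begin{proof}
The spectral component of $u$ in $\{\cN>R+1\}$ is exponentially small in every Schwartz seminorm. The remaining component is $O(\hbar^\infty)$ in the classically forbidden region $|x|^2\ge R+3$, by the semiclassical functional calculus \cite[Chapter 14]{Zw12}. This proves the first claim.

The operators $x_j$ and $\hbar\partial_j$ are combinations of ladder operators. These shift the eigenvalues of $\cN$ by $\pm\hbar$ and are bounded by $C(\cN+1)^{1/2}$. Thus, up to $O(\hbar^\infty)$, the function $\partial^\alpha u$ lies in the spectral subspace $\{\cN\le R+2\}$, on which $b(x,\hbar\partial,\hbar)$ is uniformly bounded.
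\end{proof}

Derivative bounds at the scale $\hbar^{1/2}$ also appear in the time-dependent results of \cite{HRR25,GZ25}. The stationary version below is uniform in $\Im z$.

\begin{proposition}\label{prop-localization}
Let $\Re z\ge-A$, $u\in\dom P_\hbar$, and $(z-P_\hbar)u=g$. If $g$ is localized and $\|u\|=O(1)$, then $u$ is localized.
\end{proposition}

\begin{proof}
We have $C_1-c_1\cN\le-1+(C_1+1)\mathbf 1_{\{\cN\le R\}}$, and the weight in $\|\cdot\|_*$ is at most one on $\{\cN\le R\}$. Inequality \eqref{eq-weighted} gives
\[
(\hbar^{-1}-A)\|u\|_*^2\le\hbar^{-1}(C_1+1)\|u\|^2+\|u\|_*\|g\|_* .
\]
This is the first bound in \eqref{eq-localized}, so Lemma~\ref{lem-ball} applies to $u$.

By \eqref{eq-expansion}, $P_\hbar$ is a sum of terms $b(x,\hbar\partial,\hbar)\partial^\beta$ with $|\beta|\le1$. Consequently, $[\partial^\alpha,P_\hbar]$ is a sum of such terms with $|\beta|\le|\alpha|$. Pair the equation
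\[
(z-P_\hbar)\partial^\alpha u=\partial^\alpha g+[\partial^\alpha,P_\hbar]u
\]
with $\partial^\alpha u$, and use \eqref{eq-unweighted} and \eqref{eq-poly-bound}. The result is
\[
c\hbar\|\nabla\partial^\alpha u\|^2\le C\sum_{|\beta|\le|\alpha|}\|\partial^\beta u\|^2+\|\partial^\alpha g\|^2+O(\hbar^\infty).
\]
Induction on $|\alpha|$ gives the second bound, with $K\ge0$ independent of $\alpha$.
\end{proof}

We will use the derivative bounds in the following form. Suppose that
\begin{equation}\label{eq-sobolev-growth}
\|w\|_{H^k}=O(\hbar^{-K-k/2})\qquad\text{for some $K$ and all }k\in\N .
\end{equation}
Then the part of $w$ with frequencies $|\xi|>\hbar^{-2/3}$ is $O(\hbar^\infty)$ in every Sobolev norm. Hence, for real $r\ge r'$,
\begin{equation}\label{eq-bernstein}
\|w\|_{H^r}\le C\hbar^{-2(r-r')/3}\|w\|_{H^{r'}}+O(\hbar^\infty).
\end{equation}

\section{Anisotropic Estimates and Classical Resonances}\label{sec-anisotropic}

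\subsection{An Estimate Uniform in \texorpdfstring{$\hbar$}{h}}

Let $\Phi_t(x,\xi)=(\varphi_t(x),\xi(t))$, with $\xi(t)=\md\varphi_t(x)^{-T}\xi$, be the lifted flow, and let $\hX$ be its generator. Define the invariant cones
\begin{align*}
\cK&:=\{(x,\xi):x\in\cA,\ \xi\ne0,\ \xi\cdot X(x)=0\},\\
\cK_-&:=\{(x,\xi)\in\cK:\xi(t)\text{ is bounded for }t\le0\}.
\end{align*}
The following lemma is proved in Appendix~\ref{app-escape}.

\begin{lemma}\label{lem-escape}
There is a smooth real function $G(x,\xi)$, equal to $m\log|\xi|+m_1$ for $|\xi|\ge1$ with $m,m_1$ smooth and homogeneous of degree zero in $\xi$, that has the following properties.
\begin{enumerate}
\item For some $c_0>0$, all $x$ near $\overline B$, and all large $|\xi|$,
\begin{equation}\label{eq-escape}
\hX G\le-c_0+\langle\xi\rangle^{-3/2}(\xi\cdot X)^2 .
\end{equation}
The last term can be omitted if Assumption~\ref{hyp-trans} holds in the strong form.
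\item We have $m=-1$ in a conic neighborhood of $\cK_-$. Every orbit in $\cK\setminus\cK_-$ meets $\{m>0\}$.
\end{enumerate}
\end{lemma}

Regard a neighborhood of $\overline B$ as a subset of a flat torus. Extend $G$ and the $P_k$ to the torus, keeping the ellipticity of $P_1$. We use the calculus of variable order from \cite[Appendix A]{FRS08}. For $s>0$, it provides an invertible pseudodifferential operator $E$ with principal symbol $\me^{sG}$, whose inverse has principal symbol $\me^{-sG}$. The usual composition rules hold with the loss of an arbitrarily small power of $\langle\xi\rangle$.

Let $\cH$ be the space of distributions with norm $\|w\|_{\cH}:=\|Ew\|$. Fix an integer $M\ge s\max|m|+2$, so that $H^M\subset\cH\subset H^{-M}$ with compact embeddings. For $A>0$, put
\[
\Omega_A:=\{z:\Re z\ge-A,\ |\Im z|\le A\}.
\]

\begin{proposition}\label{prop-estimate}
Let $A>0$, and let $s$ be sufficiently large. If $w\in C_c^\infty(B)$ satisfies \eqref{eq-sobolev-growth} and $z\in\Omega_A$, then for small $\hbar$,
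\begin{equation}\label{eq-estimate}
(\Re z+A+1)\|w\|_{\cH}^2\le C\|w\|_{\cH}\|(z-P_\hbar)w\|_{\cH}+C\|w\|_{H^{-M}}^2+O(\hbar^\infty).
\end{equation}
For $\hbar=0$, the inequality holds for every $w\in C_c^\infty(B)$ without the last term. If Assumption~\ref{hyp-trans} holds in the strong form, the restriction on $\Im z$ can be dropped.
\end{proposition}

\begin{proof}
Set $v:=Ew$ and $y:=E(z-P_\hbar)w$. Write $\Psi^r$ for an $\hbar$-independent operator of order at most $r$. The calculus gives
\begin{equation}\label{eq-conjugation}
EP_0E^{-1}=P_0+s\Op(\hX G)+\Psi^{-3/4},\qquad EP_kE^{-1}=P_k+\Psi^{k+1/2}\quad(k\ge1).
\end{equation}
Let $\mathfrak r$ denote any quantity whose modulus is at most
\[
C\big(\|v\|_{H^{-1/8}}^2+\hbar\|v\|_{H^{3/4}}^2+\hbar^{4/3}\|v\|_{H^1}^2\big)+O(\hbar^\infty).
\]
Since $E$ has finite order, $v$ also satisfies \eqref{eq-sobolev-growth}. For $k\ge2$, inequality \eqref{eq-bernstein} gives
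\begin{equation}\label{eq-higher}
\hbar^k|\langle v,\Psi^{k+1}v\rangle|\le C\hbar^{(k+2)/3}\|v\|_{H^1}^2+O(\hbar^\infty)=\mathfrak r .
\end{equation}
Thus all terms of \eqref{eq-expansion} beyond the diffusion are remainders.

Next, $\Re\langle v,P_0v\rangle\le C_0\|v\|^2$, where $C_0=\frac12\sup|\dv X|$ does not depend on $s$. Ellipticity gives $\Re\langle v,P_1v\rangle\le-c\|v\|_{H^1}^2+C\|v\|^2$. From \eqref{eq-conjugation} and \eqref{eq-higher} we obtain
\begin{equation}\label{eq-energy}
\Re\langle v,y\rangle\ge(\Re z-C_0)\|v\|^2+c\hbar\|v\|_{H^1}^2-s\Re\langle v,\Op(\hX G)v\rangle+\mathfrak r .
\end{equation}

Let $S$ be a self-adjoint operator of order $-1/2$ with principal symbol $\langle\xi\rangle^{-3/2}\xi\cdot X$. Then $\mi SP_0$ has principal symbol $\langle\xi\rangle^{-3/2}(\xi\cdot X)^2$. We apply the sharp G\aa rding inequality \cite[Theorem 18.1.14]{Ho85} to the difference of the two sides of \eqref{eq-escape}, which is a symbol of order $1/2$. Low frequencies contribute only $\mathfrak r$. So does the region away from $\overline B$, because $E$ is pseudolocal and $\supp w\subset B$. Hence
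\begin{equation}\label{eq-garding}
\Re\langle v,\Op(\hX G)v\rangle\le-c_0\|v\|^2+\Re\langle v,\mi SP_0v\rangle+\mathfrak r .
\end{equation}
By \eqref{eq-conjugation},
\[
P_0v=zv-y+\Psi^{1/4}v+\sum_{k\ge1}\hbar^k\Psi^{k+1}v .
\]
Using \eqref{eq-higher} once more, we get
\[
\Re\langle v,\mi SP_0v\rangle=-\Im z\,\langle v,Sv\rangle+O(\|v\|\|y\|)+\mathfrak r .
\]
The first term on the right is of type $\mathfrak r$ when $|\Im z|\le A$. In the strong form we take $S=0$, and this step is not needed.

Combining \eqref{eq-energy} and \eqref{eq-garding} gives
\[
(\Re z+sc_0-C_0)\|v\|^2+c\hbar\|v\|_{H^1}^2\le C\|v\|\|y\|+\mathfrak r .
\]
For every $\varepsilon>0$, compactness of the Sobolev embeddings gives
\[
\|v\|_{H^{3/4}}^2\le\varepsilon\|v\|_{H^1}^2+C_\varepsilon\|v\|^2,\qquad\|v\|_{H^{-1/8}}^2\le\varepsilon\|v\|^2+C_\varepsilon\|w\|_{H^{-M}}^2 .
\]
For small $\hbar$ it follows that $|\mathfrak r|\le\|v\|^2+c\hbar\|v\|_{H^1}^2+C\|w\|_{H^{-M}}^2+O(\hbar^\infty)$. This proves \eqref{eq-estimate} when $sc_0\ge C_0+A+2$. The case $\hbar=0$ follows from the same computation with all terms containing $\hbar$ deleted.
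\end{proof}

\subsection{Continuation of the Classical Resolvent}

Let $\cH_0$ be the closure of $C_c^\infty(B)$ in $\cH$. From now on $P_0$ also denotes the closure in $\cH_0$ of $P_0$ restricted to $C_c^\infty(B)$. We will use Friedrichs' lemma:
\begin{equation}\label{eq-friedrichs}
u\in\cH,\quad P_0u\in\cH,\quad\supp u\Subset B\quad\Longrightarrow\quad u\in\dom P_0 .
\end{equation}
It holds because standard mollifiers, and their commutators with $P_0$, are bounded families of operators of order zero. They are therefore uniformly bounded on $\cH$, and they converge strongly to the identity and to zero, respectively.

\begin{proposition}\label{prop-classical}
The family \eqref{eq-laplace} extends meromorphically to $\C$, with poles of finite rank. For $s$ as in Proposition~\ref{prop-estimate}, the resonances in the interior of $\Omega_A$ are the eigenvalues of $P_0$ on $\cH_0$, with the same multiplicities, and there is no other spectrum there. The spectral projection $\Pi$ at a resonance satisfies $\ran\Pi=\Pi\,C_c^\infty(B_0)$.
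\end{proposition}

\begin{proof}
By \eqref{eq-estimate}, $z-P_0$ has closed range and finite-dimensional kernel for $z\in\Omega_A$, and it is injective for large real $z$. If $g\in C_c^\infty(B)$ and $z$ is large, then $u=R_0(z)g$ is a $C^{M+1}$ function with compact support in $B$, and $(z-P_0)u=g$. Hence $z-P_0$ is also surjective for large real $z$. Constancy of the index and the analytic Fredholm theorem show that $(z-P_0)^{-1}$ is meromorphic in the interior of $\Omega_A$, with poles of finite rank.

For arbitrary $g\in C_c^\infty(\R^{2n})$, choose $T$ with $\varphi_{T*}g\in C_c^\infty(B_0)$. Then
\[
R_0(z)g=\int_0^T\me^{-zt}\varphi_{t*}g\,\md t+\me^{-zT}(z-P_0)^{-1}\varphi_{T*}g .
\]
Since $A$ is arbitrary, this gives the continuation. The residue at $z_0$ is the finite sum
\[
\Pi\,\me^{-z_0T}\sum_{j<j_0}\frac{(-T)^j}{j!}(P_0-z_0)^j\varphi_{T*}g\ \in\ \Pi\,C_c^\infty(B_0),
\]
where $j_0$ is the order of the pole. For $g\in C_c^\infty(B)$ the residue also equals $\Pi g$, and these vectors fill $\ran\Pi$ by density.
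\end{proof}

\section{Convergence of the Spectra}\label{sec-convergence}

Fix $A$ and $s$ as in Proposition~\ref{prop-estimate}. We call a family $u$ \emph{admissible} if it is localized and $\|\chi u\|_{\cH}=O(1)$. For example, $g_\hbar$ is admissible when $g\in C_c^\infty(B_0)$.

By Lemma~\ref{lem-ball} and the compact embedding $\cH\subset H^{-M}$, an admissible family has a subsequence that converges \emph{in the norm of} $H^{-M}(\R^{2n})$. Its limit belongs to $\cH$ and is supported in $\supp\chi$.

\begin{lemma}\label{lem-admissible}
Let $u\in\dom P_\hbar$ and $(z-P_\hbar)u=g$, with $z$ in the range allowed by Proposition~\ref{prop-estimate}. If $g$ is admissible and $\|u\|_{H^{-M}}=O(1)$, then $u$ is admissible. If in addition $z\to z_0$, while $u\to u_0$ and $g\to g_0$ in $H^{-M}$, then $u_0\in\dom P_0$ and $(z_0-P_0)u_0=g_0$.
\end{lemma}

\begin{proof}
Put $\mu:=\max\{1,\|u\|\}$. By Proposition~\ref{prop-localization}, $u/\mu$ is localized. When $\mu>1$, inequality \eqref{eq-bernstein} gives
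\[
1=\|u/\mu\|\le C\hbar^{-2M/3}/\mu+O(\hbar^\infty).
\]
Hence $\mu=O(\hbar^{-2M/3})$, and $u$ itself is localized. By Lemma~\ref{lem-ball}, $(z-P_\hbar)\chi u=\chi g+O(\hbar^\infty)$. Proposition~\ref{prop-estimate} now bounds $\|\chi u\|_{\cH}$.

The equation passes to the limit in distributions by \eqref{eq-expansion}, and \eqref{eq-friedrichs} shows that $u_0\in\dom P_0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Suppose that Assumptions~\ref{hyp-diss}--\ref{hyp-trans} hold.
\begin{enumerate}
\item Let $\Omega\subset\C$ be bounded and open, with no resonance on its boundary. For all sufficiently small $\hbar$, the sets $\Sigma_\hbar\cap\Omega$ and $\Res X\cap\Omega$ have the same number of elements, counted with multiplicity.
\item Let $D\subset\C\setminus\Res X$ be compact and let $g\in C_c^\infty(\R^{2n})$. Then, for some $M$,
\[
(z-P_\hbar)^{-1}g_\hbar\longrightarrow R_0(z)g\quad\text{in }H^{-M}(\R^{2n}),\ \text{uniformly for }z\in D .
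\]
\item If Assumption~\ref{hyp-trans} holds in the strong form, then for every $A$ the sets $\Sigma_\hbar\cap\{\Re z\ge-A\}$ stay bounded as $\hbar\to0$. In that case the first statement also holds for half-planes $\Omega=\{\Re z>-A\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A$ so large that $\overline\Omega$ and $D$ lie in the interior of $\Omega_A$, and take $B_0\supset\supp g$. We pass to subsequences freely.

\emph{Limits of eigenvalues.} Suppose that $P_\hbar u=zu$, with $\|u\|_{H^{-M}}=1$ and $z\to z_0$ in the interior of $\Omega_A$. By Lemma~\ref{lem-admissible}, $u$ converges to a vector $u_0\in\dom P_0$ of norm one in $H^{-M}$, and $P_0u_0=z_0u_0$. Thus $z_0$ is a resonance. In particular, a compact set free of resonances contains no eigenvalue for small $\hbar$.

In the strong form, $u$ has a nonzero limit even when $\Re z\ge-A$ and $|z|\to\infty$. But then $u=z^{-1}P_\hbar u\to0$ in distributions, a contradiction. This proves the boundedness in the third statement.

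\emph{Resolvents.} Let $z\in D$, $z\to z_0$, and $u=(z-P_\hbar)^{-1}g_\hbar$. If $\|u\|_{H^{-M}}\to\infty$, Lemma~\ref{lem-admissible} applied to $u/\|u\|_{H^{-M}}$ produces an eigenvector of $P_0$ at $z_0$, which is impossible. Hence $u$ is admissible. Each of its limit points solves $(z_0-P_0)u_0=g$ in $\dom P_0$, and so equals $R_0(z_0)g$. This proves the second statement.

\emph{Multiplicities.} Let $z_0\in\Omega$ be a resonance of multiplicity $r$, with projection $\Pi$. Choose a small circle around $z_0$ that neither meets nor encloses another resonance. Let $\Pi_\hbar$ be the Riesz projection of $P_\hbar$ for this circle. It remains to prove that $\Pi_\hbar$ has rank $r$ for small $\hbar$.

Integrating the second statement over the circle gives $\Pi_\hbar g_\hbar\to\Pi g$ for all $g\in C_c^\infty(B_0)$. By Proposition~\ref{prop-classical}, the rank of $\Pi_\hbar$ is at least $r$.

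Suppose that it exceeds $r$ along a sequence. Triangularizing $P_\hbar$ on $\ran\Pi_\hbar$, we find vectors $e_1,\dots,e_{r+1}$, orthonormal in $H^{-M}(\R^{2n})$, such that
\begin{equation}\label{eq-flag}
(z_k-P_\hbar)e_k=\sum_{j<k}c_{jk}e_j .
\end{equation}
The eigenvalues $z_k$ tend to $z_0$ by the first step. Assume inductively that $e_1,\dots,e_{k-1}$ are admissible and converge in $H^{-M}$. Their limits are orthonormal, and the left side of \eqref{eq-flag} is bounded in distributions. Hence the coefficients $c_{jk}$ are bounded. The right side is then admissible, and so is $e_k$, by Lemma~\ref{lem-admissible}.

In the limit we obtain $r+1$ linearly independent vectors of $\dom P_0$ on whose span $z_0-P_0$ is strictly triangular. They belong to $\ran\Pi$, which has dimension $r$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The theorem applies to chaotic flows. For real polynomials $f$ and $g$, the data $h=-fg$ and $\ell=f+\mi g$ give $X=2f\{g,\cdot\}$ in \eqref{eq-X}. Taking $g$ linear and summing shows that every polynomial vector field occurs, even with linear losses prescribed.

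Start from a smooth, strongly transversal Axiom A field that equals $-x$ outside a ball. Approximate it in $C^1$ by a polynomial field on a much larger ball, and add the jump operators $(a_j/r)^d$ with a suitable radius $r$ and large $d$. This enforces Assumption~\ref{hyp-diss} and changes the field arbitrarily little on the first ball. Assumption~\ref{hyp-trans} persists, since strongly transversal Axiom A fields form a $C^1$-open set.
\end{remark}

\section{Gaussian Spectra, Metastability, and the Spectral Gap}\label{sec-gap}

In this section $X$ is a \emph{Morse--Smale} field. Its nonwandering set consists of finitely many hyperbolic equilibria and hyperbolic periodic orbits, whose stable and unstable manifolds intersect transversally. Assumption~\ref{hyp-trans} then holds. It holds in the strong form when there is no periodic orbit, because $\md\varphi_t(x)X(x)=X(\varphi_t(x))\to0$ in that case.

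\begin{theorem}\label{thm-lattices}
As $\hbar\to0$, the spectrum $\Sigma_\hbar$ converges to $\bigcup_\Lambda\Sigma(\Lambda)$, locally uniformly and with multiplicities. The union runs over all equilibria and periodic orbits of $X$, and $\Sigma(\Lambda)$ is given by \eqref{eq-lattice}.
\end{theorem}

\begin{proof}
Appendix~\ref{app-morse} shows that $\Res X=\bigcup_\Lambda\Sigma(\Lambda)$, with multiplicities. Apply Theorem~\ref{thm-main}.
\end{proof}

A point of \eqref{eq-lattice} is purely imaginary only if $\Lambda$ is attracting and $k_j=0$ for all $j\ge1$. The nonzero limits on the imaginary axis are therefore exactly the harmonics $\mi\omega k_0$ of the stable limit cycles. The next theorem describes the spectrum near zero.

\begin{theorem}\label{thm-gap}
Let $J$ be the number of attracting equilibria and attracting periodic orbits.
\begin{enumerate}
\item There are $r,c>0$ such that, for small $\hbar$, the disc $|z|<r$ contains exactly $J$ eigenvalues, and all of them are $O(\me^{-c/\hbar})$.
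\item Suppose that there is no periodic orbit. Then the largest real part of the remaining eigenvalues tends to $-\min_\Lambda\gamma(\Lambda)<0$, where
\[
\gamma(\Lambda):=\begin{cases}\min_j|\Re\lambda_j|,&\text{if $\Lambda$ is attracting},\\[2pt]\sum_{\Re\lambda_j>0}\Re\lambda_j,&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The count and the second statement follow from \eqref{eq-lattice} and Theorem~\ref{thm-main}. Choose $r$ so that $0$ is the only resonance with $|z|\le r$. We prove the exponential bound.

Let $\Lambda_1,\dots,\Lambda_J$ be the attractors. Choose neighborhoods $O_j$ of them, each relatively compact in its basin, and functions $\chi_i\in C_c^\infty(\R^{2n})$ equal to $\delta_{ij}$ on $O_j$. Fix $j$. The construction \eqref{eq-lyapunov} below gives a smooth $F_j\ge0$ on the basin that vanishes near $\Lambda_j$, is positive near $\partial O_j$, and satisfies $XF_j\le-F_j$. Like any nonnegative smooth function, it satisfies $|\nabla F_j|^2\le CF_j$ on compact sets. Composing $F_j$ with a suitable nondecreasing function, we obtain a smooth $F\ge0$ on $\R^{2n}$ such that
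\[
F=0\ \text{near }\Lambda_j,\qquad F=\text{const}>0\ \text{outside }O_j,\qquad XF\le-c|\nabla F|^2 .
\]

Let $g^j\in C_c^\infty$ be a probability density supported in $\{F=0\}$. Let $Q_t:=\me^{\hbar\Delta/4}\me^{tP_\hbar}g^j_\hbar$ be the Husimi function of the evolved state. It is a probability density, because $\cT_{*t}$ preserves states. It solves $\partial_tQ_t=\widetilde P_\hbar Q_t$, where $\widetilde P_\hbar$ is obtained from $P_\hbar$ by replacing $x$ with $x+\frac\hbar2\nabla$. This operator again has the form \eqref{eq-expansion}, and its transpose $\widetilde P_\hbar^{\,T}$ annihilates constants. For $W:=\me^{\varepsilon F/\hbar}$ and small fixed $\varepsilon>0$, we therefore have
\[
\widetilde P_\hbar^{\,T}W=\Big(\frac\varepsilon\hbar XF+O\Big(\frac{\varepsilon^2}\hbar|\nabla F|^2\Big)+O(1)\Big)W\le CW .
\]
Since $F(x)\le C\operatorname{dist}(x,\supp g^j)^2$, we also have $\int Q_0W=O(1)$ for small $\varepsilon$. Hence $\int Q_tW\le C\me^{Ct}$, and the mass of $Q_t$ outside $O_j$ is at most $C\me^{Ct-c/\hbar}$.

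Put $\tau_i(u):=\int\chi_i\,\me^{\hbar\Delta/4}u$. Taking Laplace transforms, we find that
\[
f_{ij}(z):=\tau_i\big((z-P_\hbar)^{-1}g^j_\hbar\big)-\delta_{ij}/z
\]
is $O(\me^{-c/\hbar})$ for $\Re z\ge C+1$. The Laplace formula for the resolvent is valid there in trace norm, by analytic continuation from large $\Re z$.

Choose a connected open set $D\Subset\C\setminus\Res X$ that contains the circle $|z|=r$ and a disc in $\{\Re z>C+1\}$. By Theorem~\ref{thm-main}, the functions $f_{ij}$ are holomorphic and uniformly bounded on $D$. The two-constants theorem gives $f_{ij}=O(\me^{-c'/\hbar})$ on the circle, for some $c'>0$. If $\Pi_\hbar$ is the Riesz projection for this circle, then
\[
\tau_i(\Pi_\hbar g^j_\hbar)=\delta_{ij}+O(\me^{-c'/\hbar}),\qquad\tau_i(P_\hbar\Pi_\hbar g^j_\hbar)=O(\me^{-c'/\hbar}).
\]
Since $\Pi_\hbar$ has rank $J$, the first relation shows that the vectors $\Pi_\hbar g^j_\hbar$ form a basis of its range. The two relations together show that the matrix of $P_\hbar$ in this basis is $O(\me^{-c'/\hbar})$.
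\end{proof}

In the two examples below, $n=1$ and $\alpha=(q+\mi p)/\sqrt2$.

\begin{example}
The driven Kerr resonator \cite{DW80,CFC17} has
\[
H=-\delta a^\dagger a+\tfrac U2a^{\dagger2}a^2+\eta(a+a^\dagger),\qquad L=\sqrt\kappa\,a,
\]
with real parameters, $\kappa>0$, and $U\eta\neq0$. Assumptions~\ref{hyp-diss} and~\ref{hyp-noise} hold with $d=1$. The flow is $\dot\alpha=(\mi\delta-\mi U|\alpha|^2-\kappa/2)\alpha-\mi\eta$. Its equilibria correspond to the roots $I=|\alpha|^2$ of
\[
I\big((\delta-UI)^2+\kappa^2/4\big)=\eta^2,
\]
and their eigenvalues are $\lambda_\pm=-\kappa/2\pm\sqrt{U^2I^2-(\delta-2UI)^2}$. The product $\lambda_+\lambda_-$ is the derivative of the cubic. Since $\dv X=-\kappa$, there are no periodic orbits or homoclinic loops. The flow is therefore Morse--Smale whenever the real roots are simple.

With one real root, $\Sigma_\hbar$ converges to the Gaussian spectrum \eqref{eq-gaussian}, and the spectral gap tends to $-\max\Re\lambda_\pm$. With three real roots there are two sinks and a saddle, and the gap is $O(\me^{-c/\hbar})$. The limiting spectrum then consists of two Gaussian spectra and the saddle lattice $\{k_1\lambda_--(k_2+1)\lambda_+\}$.
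\end{example}

\begin{example}
The quantum van der Pol oscillator has $H=\omega a^\dagger a$, $L_1=\sqrt{\kappa_1}\,a^\dagger$, and $L_2=\sqrt{\kappa_2}\,a^2$, with $\omega,\kappa_1,\kappa_2>0$. Here $d=2$ and $\dot\alpha=(-\mi\omega+\kappa_1/2-\kappa_2|\alpha|^2)\alpha$. The stable cycle and the unstable origin give the limiting spectrum
\[
\{\mi\omega k_0-\kappa_1k_1:k_0\in\Z,\ k_1\in\N\}\cup\big\{\mi\omega(k_1-k_2)-\tfrac{\kappa_1}2(k_1+k_2+2):k_1,k_2\in\N\big\}.
\]
\end{example}

\begin{appendices}

\section{Weighted Dissipativity and the Domain of the Generator}\label{app-domain}

\begin{proof}[Proof of Proposition~\ref{prop-realization}]
Let $\langle\cdot,\cdot\rangle_2$ be the Hilbert--Schmidt inner product. For a Schwartz operator $\rho$ and a polynomial $L$, we have
\[
\langle\rho,L\rho L^*\rangle_2=\langle\rho L,L\rho\rangle_2=\langle L^*\rho,\rho L^*\rangle_2 .
\]
Hence, for any polynomials $Y$ and $L_k$,
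\begin{equation}\label{eq-identity}
\begin{split}
&\Re\Big\langle\rho,\ Y\rho+\rho Y^*+\sum_kL_k\rho L_k^*\Big\rangle_2\\
&\qquad=\tfrac12\langle\rho,V\rho+\rho V\rangle_2-\tfrac14\sum_k\big(\|[L_k,\rho]\|_2^2+\|[L_k^*,\rho]\|_2^2\big),
\end{split}
\end{equation}
where $V:=Y+Y^*+\frac12\sum_k(L_k^*L_k+L_kL_k^*)$.

For $\hbar\cL_*$ we take $Y=-\mi H-\frac12\sum_kL_k^*L_k$. Then $V=\frac12\sum_k[L_k,L_k^*]$ is $\hbar$ times a polynomial. By Assumption~\ref{hyp-noise}, the last sum in \eqref{eq-identity} dominates $c\sum_j\|[x_j,\rho]\|_2^2$, which corresponds to $c\hbar^2\|\nabla u\|^2$. This proves \eqref{eq-unweighted}.

\emph{The weighted estimate.} Conjugating $\hbar\cL_*$ by $\me^{\theta\cN/\hbar}$ replaces $Y$ and $L_k$ by their conjugates under $\me^{\theta N/\hbar}$. These are again polynomials, obtained by the substitution $a_j\mapsto\me^{-\theta}a_j$, $a_j^\dagger\mapsto\me^\theta a_j^\dagger$. Put $\nu=|x|^2/2$. A symbol $f$ becomes
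\[
f+\mi\theta\{\nu,f\}+O(\theta^2\langle x\rangle^{\deg f}).
\]
Let $V_\theta$ be the operator $V$ for the conjugated data. The part $H'$ is unchanged and cancels in $Y+Y^*$, so $V_\theta$ has degree at most $2d$. By \eqref{eq-X}, its anti-Wick symbol is
\[
2\theta X\nu+O\big((\theta^2+\hbar)\langle x\rangle^{2d}\big).
\]
Here $X\nu=x\cdot X$. For small $\theta$ and $\hbar\le\theta^2$, Assumption~\ref{hyp-diss} bounds this symbol by $\theta(C-c|x|^2)$. Anti-Wick quantization preserves inequalities, so $V_\theta\le\theta(C-cN)$.

Identity \eqref{eq-identity} now gives \eqref{eq-weighted} whenever $\me^{\theta\cN/\hbar}u$ is a Schwartz function. We fix such a $\theta$ and take $\hbar\le\theta^2/4$, so that an estimate of the same form holds for $\theta/2$.

\emph{The generator.} Let $\pi_j$ be compression to the finite-dimensional subspace $\{N\le j\hbar\}$ of $\mathsf h$. It is an orthogonal projection in $\cW_\theta$. For $\mu>C_1/\hbar$ and $g\in\cW_\theta$, the equation $(\mu-\pi_jP_\hbar\pi_j)u_j=\pi_jg$ has a solution in $\ran\pi_j$, and
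\[
(\mu-C_1/\hbar)\|u_j\|_\theta^2+(c_1/\hbar)\|\cN^{1/2}u_j\|_\theta^2\le\Re\langle u_j,g\rangle_\theta .
\]
A weak limit $u$ solves $(\mu-P_\hbar)u=g$ and satisfies the same inequality. For large $\mu$ this solution is unique in $\cW_\theta$, since the estimate for $\theta/2$ applies to every element of $\cW_\theta$. We conclude that \eqref{eq-weighted} holds on all of $\dom P_\hbar$, that $P_\hbar$ is a generator, and that its resolvent is compact.

For any $A$, inequality \eqref{eq-weighted} shows that subtracting a suitable finite-rank function of $\cN$ from $P_\hbar$ gives a semigroup of norm at most $\me^{-At}$. Compact perturbations preserve the essential growth bound \cite[Proposition IV.2.12]{EN00}, so this bound is $-\infty$.

Finally, $\pi_jP_\hbar\pi_j$ has the form appearing on the left of \eqref{eq-identity}, so it generates completely positive maps. Complete positivity passes to the resolvents, to their limit, and then to $\me^{tP_\hbar}$. The trace is preserved because $\Tr\cL_*(\rho)=0$ for Schwartz operators. By density, $\me^{tP_\hbar}$ extends to a strongly continuous semigroup of quantum channels on the trace class.
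\end{proof}

\section{Construction of the Escape Function}\label{app-escape}

The construction combines the quadratic Lyapunov forms of Lewowicz \cite{Le80}, based on a growth argument of Ma\~n\'e \cite{Ma77}, with the logarithmic weights of \cite{FRS08}.

\begin{proof}[Proof of Lemma~\ref{lem-escape}]
In the strong form, the whole argument is to be read with the condition $\xi\cdot X=0$ removed from the definition of $\cK$.

\emph{A quadratic form.} The pairing $\xi(t)\cdot\md\varphi_t(x)v$ is constant. A covector with bounded orbit therefore annihilates $E^s(x)+E^u(x)$. By Assumption~\ref{hyp-trans}, no orbit in $\cK$ is bounded. By compactness, there is $T_0$ such that $\max_{|t|\le T_0}|\xi(t)|\ge2|\xi|$ on $\cK$.

Iterating gives times $t_0=0,t_1,t_2,\dots$ with $|t_{k+1}-t_k|\le T_0$ and $|\xi(t_k)|\ge2^k|\xi|$. This sequence is unbounded. For any $T$, it thus passes within $T_0$ of $T$ or $-T$, at a step $k\ge T/T_0-1$. For large $T$ it follows that $\max\{|\xi(T)|,|\xi(-T)|\}\ge2|\xi|$ on $\cK$.

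For $x$ near $\cA$, set
\[
Q(x,\xi):=\int_0^T\big(|\xi(t)|^2-|\xi(t-T)|^2\big)\,\md t .
\]
Then $\hX Q=|\xi(T)|^2+|\xi(-T)|^2-2|\xi|^2\ge2|\xi|^2$ on $\cK$. By compactness, there are a neighborhood $O$ of $\cA$ and $\delta_1>0$ such that $\hX Q\ge|\xi|^2$ on
\[
\cK':=\{(x,\xi):x\in O,\ |\xi\cdot X|\le\delta_1|\xi|\}.
\]
In the strong form, we let $\cK'$ consist of all covectors over $O$.

Put $\sigma:=Q/|\xi|^2$. On $\cK_-$, the function $Q\circ\Phi_t$ is bounded for $t\le0$. Hence $\int_{-\infty}^0|\xi(t)|^2\md t<\infty$, and $Q\circ\Phi_t\to0$ as $t\to-\infty$. It follows that $Q\ge\int_{-1}^0|\xi(t)|^2\md t$, so $\sigma\ge c$ on $\cK_-$. On $\cK\setminus\cK_-$ the same integral diverges, because $|\xi(t)|$ is unbounded and has bounded logarithmic derivative. There $Q\circ\Phi_t\to-\infty$.

\emph{The weight near the attractor.} Choose $\delta>0$ so small that $\sigma\ge2\delta$ on $\cK_-$ and $\hX\sigma\ge1/2$ on $\cK'\cap\{|\sigma|\le\delta\}$. Let $\vartheta$ be smooth and odd, with $\vartheta'>0$ on $(-\delta,\delta)$ and $\vartheta=1$ on $[\delta,\infty)$. Let $\psi>0$ be smooth, with $\psi(\sigma)=|\sigma|$ for $|\sigma|\ge\delta/2$. Define
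\[
G_0:=-\tfrac12\vartheta(\sigma)\log\big(|\xi|^2\psi(\sigma)\big).
\]
Consider large $|\xi|$ in $\cK'$. If $|\sigma|\ge\delta/2$, the argument of the logarithm is $|Q|$, and
\[
\hX G_0\le-\tfrac12\vartheta(\sigma)\,\hX Q/Q\le-c .
\]
If $|\sigma|\le\delta/2$, the derivative of $\vartheta(\sigma)$ gives $\hX G_0\le-c\log|\xi|+C$. Thus $\hX G_0\le-c$ in both cases.

\emph{The weight away from the attractor.} Choose a neighborhood $O'\Subset O$ of $\cA$, and a smooth $f\ge0$ that vanishes near $\cA$ and is positive outside $O'$. Set
\begin{equation}\label{eq-lyapunov}
F(x):=\int_0^\infty\me^tf(\varphi_t(x))\,\md t .
\end{equation}
The integrand vanishes for large $t$, locally uniformly in $x$. Hence $F$ is smooth, vanishes near $\cA$, is positive outside $O'$, and satisfies $XF=-f-F\le-F$.

Let $\chi_1\in C_c^\infty(O)$ equal $1$ near $\overline{O'}$. For a large constant $\mu$ and $|\xi|\ge1$, define
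\[
G:=\chi_1G_0+\mu F\log|\xi|,\qquad\text{so that}\quad m=-\chi_1\vartheta(\sigma)+\mu F .
\]
Near $\overline B$ we have $\hX(F\log|\xi|)\le-F(\log|\xi|-C)$ and $\hX(\chi_1G_0)=O(\log|\xi|)$ at high frequency. There are three regions to check.
\begin{itemize}
\item Outside $O'$, the term containing $F$ dominates once $\mu$ is large.
\item Over $O'$ and inside $\cK'$, that term is nonpositive and $\hX G_0\le-c$.
\item Over $O'$ and outside $\cK'$, the last term of \eqref{eq-escape} is at least $c|\xi|^{1/2}$ and dominates the logarithm.
\end{itemize}
This proves \eqref{eq-escape}. Since $m=-\vartheta(\sigma)$ near $\cA$, the second statement follows from the properties of $Q$ established above.
\end{proof}

\section{Resonances of Morse--Smale Flows}\label{app-morse}

We prove that $\Res X=\bigcup_\Lambda\Sigma(\Lambda)$, with multiplicities. On compact manifolds and under linearization hypotheses, this formula is due to Dang and Rivi\`ere \cite{DR20}. We follow their use of the filtration by unstable manifolds, and we use Taylor series in place of linearization.

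By Smale's filtration \cite{Sm67}, the equilibria and periodic orbits $\Lambda_i$ can be numbered so that each set $\cA_i:=\bigcup_{j\le i}W^u(\Lambda_j)$ is compact and asymptotically stable, and compact subsets of $W^u(\Lambda_i)\setminus\Lambda_i$ are attracted to $\cA_{i-1}$. Near $\Lambda_i$, the set $\cA_i$ is the local unstable manifold. The last $\cA_i$ is $\cA$.

Let $\cC_i$ be the space of germs along $\Lambda_i$ of distributions that are locally finite sums
\[
\sum_\alpha f_\alpha(x')\,\partial^\alpha\delta(x''),\qquad f_\alpha\text{ smooth},
\]
in coordinates where $W^u(\Lambda_i)=\{x''=0\}$. Fix $z_0\in\C$, and let $\cC_i(z_0)$ be the generalized kernel of $P_0-z_0$ on $\cC_i$.

\begin{lemma}
The dimension of $\cC_i(z_0)$ is the multiplicity of $z_0$ in $\Sigma(\Lambda_i)$.
\end{lemma}

\begin{proof}
Say that a linear map has \emph{generalized nullity} $r$ if it is the direct sum of a bijection and a nilpotent map on an $r$-dimensional space. If a map has this property on an invariant subspace and on the quotient, then it has it on the whole space, and the numbers add. This follows from the snake lemma applied to high powers of the map.

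Filter $\cC_i$ by the order $k$ of the derivatives of $\delta$. The $k$th quotient consists of germs of smooth densities on $W^u(\Lambda_i)$ with values in the $k$th symmetric power of the normal bundle. The flow acts on them by push-forward.

On sections that are flat at $\Lambda_i$, the operator $z_0-P_0$ is bijective, with inverse $\int_0^\infty\me^{-z_0t}\varphi_{t*}\,\md t$. Indeed, backward orbits in $W^u(\Lambda_i)$ approach $\Lambda_i$ exponentially, so the push-forward of a flat section decays faster than any exponential, together with all its derivatives.

By Borel's lemma, the quotient by flat sections is the space of formal Taylor series transverse to $\Lambda_i$. Filter it by the order of vanishing $j$. The graded pieces are the spaces of smooth sections over $\Lambda_i$ of
\[
\operatorname{Sym}^kE^s\otimes\operatorname{Sym}^j(E^u)^*\otimes|{\det E^u}|^{-1}.
\]
At an equilibrium, the eigenvalues of $P_0$ on this space are the numbers \eqref{eq-lattice} whose stable indices sum to $k$ and whose unstable indices sum to $j$. On an orbit of period $T$, the operator $P_0$ is a first-order system on a circle. Its generalized nullity at $z_0$ is the multiplicity of $\me^{Tz_0}$ as an eigenvalue of the monodromy, which again gives \eqref{eq-lattice}.

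The real parts of these eigenvalues tend to $-\infty$ as $j+k\to\infty$. Thus $z_0-P_0$ is bijective on all but finitely many graded pieces. Solving term by term shows that it is bijective on series vanishing to high order. It is likewise bijective on the quotient of $\cC_i$ by the distributions of order at most $k$, for large $k$. Additivity completes the proof.
\end{proof}

\begin{lemma}
The multiplicity of $z_0$ as a resonance is $\sum_i\dim\cC_i(z_0)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the spectral projection at $z_0$, possibly zero, and put $\cV=\ran\Pi$. By Proposition~\ref{prop-classical}, $\cV$ does not depend on the large parameter $s$. It is finite-dimensional and $P_0$-invariant, so $\varphi_{t*}$ acts on it as the invertible map $\me^{tP_0}$. The union of the supports of its elements is therefore compact and invariant, and so lies in $\cA$.

The union of their wave front sets is $\Phi_t$-invariant, and it lies in $\cK$ by elliptic regularity. It avoids $\{m>0\}$, because $\cV\subset\cH$ for all large $s$. By Lemma~\ref{lem-escape}, it lies in $\cK_-$. Over $W^u(\Lambda_i)$, the set $\cK_-$ is the conormal bundle of that manifold with the zero section removed. Indeed, elements of $\cK_-$ annihilate $E^u+\R X$, and conormal covectors decay in backward time.

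Let $\cV_i$ consist of the elements of $\cV$ supported in $\cA_i$. Near $\Lambda_i$, they are supported on the unstable manifold and have conormal wave front set, so their germs belong to $\cC_i$. We obtain a restriction map $\cV_i\to\cC_i(z_0)$. By invariance under the flow, its kernel is $\cV_{i-1}$. It remains to prove that it is onto.

Let $v\in\cC_i$ satisfy $(P_0-z_0)^kv=0$, and let $u$ be $v$ times a cutoff equal to $1$ near $\Lambda_i$. The distributions $u,P_0u,\dots,P_0^{k+1}u$ have wave front set in $\cK_-$, so they belong to $\cH$ for large $s$. By \eqref{eq-friedrichs},
\begin{equation}\label{eq-resolvent-identity}
(z-P_0)^{-1}u=\sum_{j<k}\frac{(P_0-z_0)^ju}{(z-z_0)^{j+1}}+\frac{(z-P_0)^{-1}w}{(z-z_0)^k},\qquad w:=(P_0-z_0)^ku .
\end{equation}
The support of $w$ is a compact subset of $W^u(\Lambda_i)\setminus\Lambda_i$, and its forward orbit avoids a neighborhood of $\Lambda_i$.

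For large real $z$, formula \eqref{eq-laplace} extends by density to all of $\cH_0$, with convergence in $H^{-M}$. Hence $(z-P_0)^{-1}w$ vanishes near $\Lambda_i$, and $(z-P_0)^{-1}u$ is supported in $\cA_i$. Both properties persist under meromorphic continuation. Taking the residue of \eqref{eq-resolvent-identity} at $z_0$, we find that $\Pi u$ belongs to $\cV_i$ and has germ $v$.
\end{proof}

\end{appendices}

\end{document}
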